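\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\title[Rigidity for semilinear elliptic equations]{Rigidity for semilinear elliptic equations on manifolds by a single integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feizmohammadi, Kian and Oksanen proved that a monotone semilinear term on a compact Riemannian manifold must vanish if it produces the boundary fluxes of harmonic functions. We derive their theorem from one identity, obtained by multiplying the equation by a truncation of its solution. The proof needs no linearization and no pointwise maximum principle, and it applies to one measurement at a time. We also give short proofs of their obstruction to uniqueness and of three of their extensions to non-monotone terms.
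\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold of dimension $n\geq2$ with nonempty boundary, $\nu$ is the outward unit normal, and $0<\alpha<1$. Integrals are taken with respect to the Riemannian measures. We study the problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-\Delta_g u+a(x,u)=0&\text{in }M,\\
u=f&\text{on }\pd M.
\end{array}\right.
\end{equation}
If $a\in C^2(M\times\R)$ satisfies
\begin{equation}\label{mono}
a(x,0)=0,\qquad \pd_\mu a(x,\mu)\geq0,\qquad (x,\mu)\in M\times\R,
\end{equation}
then, by classical theory \cite{GT,LU}, each $f\in C^{2+\alpha}(\pd M)$ gives exactly one solution $u\in C^{2+\alpha}(M)$. The Dirichlet-to-Neumann map is $\Lambda_a(f)=\pd_\nu u|_{\pd M}$, and the basic inverse problem is the following.

\medskip
\noindent{\bf IP:} \textit{Can $a$ be recovered on all of $M\times\R$ from $\Lambda_a$?}
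\medskip

On Euclidean domains, Isakov and Sylvester \cite{IS} and Isakov and Nachman \cite{IN} recovered $a$ on the set swept out by the graphs of solutions. Terms that are analytic in $u$ were treated by higher order linearization in \cite{FO,LLLS}, and general terms near a fixed solution in \cite{JNS}. Feizmohammadi, Kian and Oksanen \cite{FKO} showed that the answer to IP is negative for superlinear terms, because of an interior bound of the following kind.

\begin{theorem}\label{obs}
Let $\delta,\varepsilon,\mu_0>0$, and suppose that
\begin{equation}\label{super}
\mu\,a(x,\mu)\geq\delta|\mu|^{2+\varepsilon},\qquad x\in M,\ |\mu|\geq\mu_0.
\end{equation}
There is a constant $C$, depending only on $(M,g)$, $\delta$, $\varepsilon$ and $\mu_0$, such that every solution $u\in C^2(M)$ of \eqref{eq} satisfies
\[
|u(x)|\leq C\operatorname{dist}(x,\pd M)^{-2/\varepsilon},\qquad x\in M\setminus\pd M.
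\]
\end{theorem}

This contains \cite[Theorem 1.2]{FKO}, which concerns Euclidean domains and whose hypotheses imply \eqref{super}. It shows that the values of $a$ in the region $|\mu|>C\operatorname{dist}(x,\pd M)^{-2/\varepsilon}$ are never seen by a solution. The estimate goes back to Keller \cite{Ke} and Osserman \cite{Os}. In Section \ref{s3} we replace the analysis of a radial differential equation in \cite{FKO} by the classical argument with an explicit barrier (see \cite{Br,LN}), for which we claim no novelty.

The obstruction led the authors of \cite{FKO} to a rigidity problem, which is our subject.

\medskip
\noindent{\bf IP1:} \textit{Can a nonlinear term have the same boundary data as a linear one?}

\section{Main results for problem IP1}

The principal rigidity theorem of \cite{FKO} is Theorem 2.1 there. We prove it with the same hypotheses and conclusions.

\begin{theorem}\label{main}
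Let $a\in C^2(M\times\R)$ satisfy \eqref{mono}, let $f\in C^{2+\alpha}(\pd M)$ have $c=\inf_{\pd M}f>0$, and let $\mu_1>0$. Suppose that
\begin{equation}\label{data}
\Lambda_a(\mu f)=\Lambda_0(h_\mu),\qquad |\mu|<\mu_1,
\end{equation}
for some functions $h_\mu\in C^{2+\alpha}(\pd M)$. Then $a=0$ on $M\times(-c\mu_1,c\mu_1)$, and $h_\mu-\mu f$ is constant on $\pd M$ whenever $|\mu|<\mu_1$.
\end{theorem}

Our proof also shows that a single number detects the semilinear term.

\begin{corollary}\label{cor}
Let $a$, $f$ and $c$ be as in Theorem \ref{main}, and fix one $\mu\neq0$. If $\int_{\pd M}\Lambda_a(\mu f)=0$, then $a(x,s)=0$ for all $x\in M$ and all $s$ between $0$ and $c\mu$.
\end{corollary}

The only earlier proof of Theorem \ref{main} known to us is that of \cite{FKO}. It starts, as ours does, from the fact that a harmonic function has zero total flux. It then differentiates the solution $u_\mu$ with respect to $\mu$, applies the maximum principle to the linearized equation, and integrates in $\mu$ to find the sign of $u_\mu$. The flux condition next shows that $u_\mu$ is harmonic, hence linear in $\mu$. Two further uses of the maximum principle give a lower bound for $u_\mu/\mu$ and the statement about $h_\mu$.

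Here the sign of the solution, the vanishing of the semilinear term and the lower bound are all read off from the one identity \eqref{key}. Testing an equation with a truncation is a standard device, associated with Stampacchia \cite{St}. The point is to truncate so that the test function is a nonzero constant on $\pd M$ and has the sign of the solution inside. The boundary term is then a multiple of the total flux, and both interior terms are nonnegative. For terms independent of $x$, single measurement results based on sign conditions and the Poisson kernel appear in \cite{KLWZ}.

We turn to three extensions, in which $a\in C^\infty(M\times\R)$ and \eqref{mono} is weakened to
\begin{equation}\label{weak}
a(x,0)=0,\qquad \pd_\mu a(x,0)\geq0,\qquad x\in M.
\end{equation}
Now $\Lambda_a$ is defined by the small solution (Proposition \ref{wp}) on a ball $B_\lambda=\{f:\|f\|_{C^{2+\alpha}(\pd M)}<\lambda\}$. We identify a number $t$ with the constant boundary value $t$. Since $\Lambda_0(t)=0$, the following statements contain Theorems 2.2, 2.3 and 2.4 of \cite{FKO}, respectively.

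\begin{theorem}\label{sep}
Let $a(x,\mu)=q(x)F(\mu)$, where $q$ and $F$ are smooth, $F(0)=F'(0)=0$, and some derivative of $F$ is nonzero at $0$. If $\Lambda_a(t)=0$ for all small $t>0$, then $a\equiv0$.
\end{theorem}

\begin{theorem}\label{even}
Let $a\in C^\infty(M\times\R)$ be even in $\mu$, with $a(\cdot,0)=0$. If $\Lambda_a(t)=0$ for all small $|t|$, then $a(\cdot,t)=0$ for all small $|t|$. In particular, $a\equiv0$ if $a$ is real-analytic in $\mu$.
\end{theorem}

\begin{theorem}\label{ta}
Suppose that $M\subset\R\times M_0$ and $g=dx_1^2+g_0$, where $(M_0,g_0)$ is a compact Riemannian manifold with boundary. Let $a\in C^\infty(M\times\R)$ satisfy \eqref{weak}. For every sufficiently small $\lambda>0$, the equality $\Lambda_a=\Lambda_0$ on $B_\lambda$ implies that $a=0$ on $M\times[-\lambda,\lambda]$.
\end{theorem}

In \cite{FKO}, the first two of these results come from high order expansions in $t$, a method used for power nonlinearities by C\^arstea, Feizmohammadi and Oksanen \cite{CFO}. The third assumes there that $M_0$ is nontrapping and relies on \cite[Theorem 2]{CFO}. We avoid the expansions and the nontrapping assumption. The idea of dividing the equation by a positive solution, which we use in Section \ref{s6}, is taken from the proof of \cite[Theorem 1]{CFO}. For $n\geq3$, the linear step in Theorem \ref{ta} would also follow from the general uniqueness theorem in the recent preprint \cite{CJLT}, whose proof is much longer and which we do not use. We do not treat \cite[Theorems 2.5 and 2.6]{FKO}, where the reference equation has a nonzero potential.

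Section \ref{s3} proves Theorem \ref{obs}, and Section \ref{s4} constructs small solutions. The whole proof of Theorem \ref{main} is in Section \ref{s5}, which is independent of the other proofs. Section \ref{s6} treats the extensions.

\section{Proof of Theorem \ref{obs}}\label{s3}

Put $\beta=2/\varepsilon$. Choose $\rho\in C^\infty(M)$ positive in the interior and equal to $\operatorname{dist}(\cdot,\pd M)$ near $\pd M$. In the interior,
\[
\Delta_g\rho^{-\beta}=\big(\beta(\beta+1)|\nabla\rho|^2-\beta\rho\Delta_g\rho\big)\rho^{-\beta-2}\leq C_0\rho^{-\beta-2}.
\]
It suffices to bound $K=\max_M\rho^\beta|u|$. If $K>0$, the maximum is attained at an interior point $x_0$. We may assume $u(x_0)>0$, since $-a(x,-\mu)$ also satisfies \eqref{super}. If $u(x_0)<\mu_0$, then $K\leq\mu_0\max_M\rho^\beta$. Otherwise we use that $u-K\rho^{-\beta}$ attains its maximum value $0$ at $x_0$. At that point,
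\[
\delta K^{1+\varepsilon}\rho^{-\beta-2}=\delta u^{1+\varepsilon}\leq\Delta_gu\leq K\Delta_g\rho^{-\beta}\leq C_0K\rho^{-\beta-2},
\]
so $K^\varepsilon\leq C_0/\delta$. \qed

\section{The forward problem for small data}\label{s4}

The following standard fact is needed only in Section \ref{s6}.

\begin{prop}\label{wp}
Let $a\in C^\infty(M\times\R)$ satisfy \eqref{weak}. For small $\lambda>0$ there is a $C^1$ map $B_\lambda\ni f\mapsto u_f\in C^{2+\alpha}(M)$, with $u_0=0$, such that $u_f$ is the only solution of \eqref{eq} in a fixed neighborhood of $0$. Moreover, $\dot u_t:=\pd_tu_t$ is positive on $M$ for $|t|<\lambda$.
\end{prop}

\begin{proof}
The map $u\mapsto(-\Delta_gu+a(\cdot,u),u|_{\pd M})$ is $C^1$ from $C^{2+\alpha}(M)$ to $C^\alpha(M)\times C^{2+\alpha}(\pd M)$. Its derivative at $0$ is the Dirichlet problem for $-\Delta_g+\pd_\mu a(\cdot,0)$. The potential is nonnegative, so this is an isomorphism by Schauder theory \cite[Chapter 6]{GT}, and the inverse function theorem applies. The function $\dot u_0$ solves the homogeneous linear equation with boundary value $1$. It is therefore positive by the strong maximum principle, and so is $\dot u_t$ for small $|t|$ by continuity.
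\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

Fix $0<|\mu|<\mu_1$. Let $u$ solve \eqref{eq} with boundary value $\mu f$, and let $w$ be harmonic with boundary value $h_\mu$. By \eqref{data},
\[
\int_{\pd M}\pd_\nu u=\int_{\pd M}\pd_\nu w=\int_M\Delta_gw=0.
\]
Put $m=c\mu$ and truncate $u$ at this level:
\[
v=\min(u,m)\quad\text{if }m>0,\qquad v=\max(u,m)\quad\text{if }m<0.
\]
The function $v$ is Lipschitz, equals $m$ on $\pd M$, and has the same sign as $u$ at each point. Almost everywhere, $\nabla v$ equals $\nabla u$ or $0$ \cite[Lemma 7.6]{GT}. Multiplying \eqref{eq} by $v$ and integrating by parts therefore gives
\begin{equation}\label{key}
\int_M|\nabla v|^2+\int_Ma(x,u)\,v=m\int_{\pd M}\pd_\nu u=0.
\end{equation}
Both integrands are nonnegative by \eqref{mono}, so both vanish. Hence $v\equiv m$, and then $a(x,u(x))\equiv0$.

The equality $v\equiv m$ says that $m$ lies between $0$ and $u(x)$ for every $x$. The monotone function $a(x,\cdot)$ vanishes at these two points, so it vanishes between them. Thus $a(\cdot,c\mu)=0$, which is the first conclusion.

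Finally, $u$ is harmonic, and this remains true for $\mu=0$, when $u=0$. So $y=w-u$ is harmonic with $\pd_\nu y=0$, and $\int_M|\nabla y|^2=\int_{\pd M}y\,\pd_\nu y=0$. Hence $h_\mu-\mu f=y|_{\pd M}$ is constant. \qed

\medskip
Up to the last paragraph, we used one value of $\mu$ and only the equality $\int_{\pd M}\pd_\nu u=0$. This proves Corollary \ref{cor}.

\section{Extensions of Theorem \ref{main}}\label{s6}

Let $u_t$ be the small solution with constant boundary value $t$. Twice we use the following case of Green's formula. If $y\in C^2(M)$ has $\pd_\nu y=0$, and $G\in C^1(\R)$ has no zero on $y(M)$, then
\begin{equation}\label{div}
\int_M\frac{\Delta_gy}{G(y)}=\int_M\frac{G'(y)}{G(y)^2}\,|\nabla y|^2.
\end{equation}

\subsection{Proof of Theorem \ref{sep}}
Since $F'(0)=0$, we have $\dot u_0=1$, so $u_t/t\to1$ uniformly as $t\to0^+$. As $s\to0$ we have $F(s)\sim bs^k$ and $F'(s)\sim kbs^{k-1}$ for some $b\neq0$ and $k\geq2$. Hence $F(u_t)/F(t)\to1$ uniformly. Dividing
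\[
\int_MqF(u_t)=\int_{\pd M}\pd_\nu u_t=0
\]
by $F(t)$ and letting $t\to0^+$, we get $\int_Mq=0$.

Now fix a small $t>0$, so that neither $F(u_t)$ nor $F'(u_t)$ has a zero on $M$. For $y=u_t$ and $G=F$, the left side of \eqref{div} is $\int_Mq=0$, and the weight on the right has a fixed sign. Thus $u_t\equiv t$, and $qF(t)=\Delta_gu_t=0$. So $q\equiv0$. \qed

\subsection{Proof of Theorem \ref{even}}
Define
\[
A(x,s)=\int_0^sa(x,\mu)\,d\mu,\qquad J(u)=\int_M\Big(\tfrac12|\nabla u|^2+A(x,u)\Big).
\]
As $\dot u_t=1$ on $\pd M$, Green's formula gives $\frac{d}{dt}J(u_t)=\int_{\pd M}\pd_\nu u_t=0$. Hence $J(u_t)=J(0)=0$ for small $|t|$.

Let $\kappa>0$ be the first Dirichlet eigenvalue of $-\Delta_g$. Evenness gives $\pd_\mu a(\cdot,0)=0$, so for small $|t|$ we have $|\pd_\mu a(x,s)|\leq\kappa/2$ whenever $|s|\leq\max_M|u_t|$. The function $z=t-u_t$ vanishes on $\pd M$, so the first variation of $J$ at $u_t$ in the direction $z$ is zero. By Taylor's formula,
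\[
J(t)=J(u_t+z)\geq\frac12\int_M|\nabla z|^2-\frac\kappa4\int_Mz^2\geq\frac14\int_M|\nabla u_t|^2.
\]
The same holds for $-t$. But $A$ is odd in $s$, so $J(t)+J(-t)=0$. Therefore $u_t\equiv t$ and $a(\cdot,t)=\Delta_gu_t=0$. \qed

\subsection{Proof of Theorem \ref{ta}}
Take $\lambda$ as in Proposition \ref{wp}, fix $|t|<\lambda$, and put $q(x)=\pd_\mu a(x,u_t(x))$. Let $H\in C^\infty(M)$ be harmonic. Differentiating $\Lambda_a(t+sH|_{\pd M})=\Lambda_0(t+sH|_{\pd M})$ at $s=0$, we obtain $y\in C^2(M)$ with
\begin{equation}\label{lin}
\Delta_gy=qy\ \text{ in }M,\qquad y=H,\quad\pd_\nu y=\pd_\nu H\ \text{ on }\pd M.
\end{equation}
It suffices to prove that $\int_Mq=0$. Indeed, for $H=1$ we have $y=\dot u_t>0$, and \eqref{div} with $G(s)=s$ then gives $\dot u_t\equiv1$. As $t$ is arbitrary, $u_t\equiv t$ and $a(\cdot,t)=0$ for $|t|<\lambda$. By continuity this extends to $|t|=\lambda$.

To compute $\int_Mq$ we use exponentially growing solutions as in \cite{DKLS,DKSU}, with exact eigenfunctions in place of Gaussian beams. Extend $(M_0,g_0)$ to a closed manifold $(N,g_0)$, and choose $L$ with $M\subset[-L,L]\times N$. Let $(\phi_k)$ be a real orthonormal basis of $L^2(N)$ with $-\Delta_{g_0}\phi_k=\tau_k^2\phi_k$ and $\tau_k\geq0$. Apply \eqref{lin} to $H=e^{\tau_kx_1}\phi_k$, and write $y=e^{\tau_kx_1}(\phi_k+r_k)$. Then $r_k$ and $\nabla r_k$ vanish on $\pd M$, and
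\begin{equation}\label{rem}
(\Delta_g+\tau_k^2)r_k+2\tau_k\pd_1r_k=q(\phi_k+r_k).
\end{equation}

Write $\|\cdot\|$ for the norm of $L^2(M)$, so that $\|\phi_k\|^2\leq2L$. Multiply \eqref{rem} by $\pd_1r_k$ and integrate. The first term contributes $\frac12\int_M\pd_1(\tau_k^2r_k^2-|\nabla r_k|^2)=0$, and hence
\[
2\tau_k\|\pd_1r_k\|\leq\|q\|_{L^\infty}(\|\phi_k\|+\|r_k\|).
\]
Also $\|r_k\|^2=-2\int_Mx_1r_k\pd_1r_k$, so $\|r_k\|\leq2L\|\pd_1r_k\|$. Since $\tau_k\to\infty$, it follows that $\|r_k\|\to0$. Next multiply \eqref{rem} by $\phi_k$ and integrate by parts. The left side gives zero, so
\begin{equation}\label{lim}
\int_Mq\phi_k^2=-\int_Mq\phi_kr_k\longrightarrow0\qquad\text{as }k\to\infty.
\end{equation}

Set $p_k(s)=(4\pi s)^{(n-1)/2}e^{-s\tau_k^2}$. The diagonal asymptotics of the heat kernel on a closed manifold \cite[Chapter VI]{Ch} state that $\sum_kp_k(s)\phi_k^2\to1$ uniformly on $N$ as $s\to0^+$. In particular $\sum_kp_k(s)$ stays bounded, while each $p_k(s)$ tends to $0$. With \eqref{lim}, this yields
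\[
\int_Mq=\lim_{s\to0^+}\sum_kp_k(s)\int_Mq\phi_k^2=0,
\]
as required. \qed

\end{document}
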